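# Maximal common subsequences: a quadratic index for two strings and the exact exponent for k strings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that all maximal common subsequences (MCSs) of two strings of lengths m and n can be stored in an index of size O(mn), built in O(mn) time over any alphabet. This improves the cubic bounds for indexing MCSs, counting them, and finding a shortest one. For every fixed number k of strings of length at most n, we show that the worst-case number of states of a smallest automaton for the MCSs is Θ(n^{2k−2}). We count the MCSs with O(n^{2k−2}) additions and build an index of size O(n^{2k−2} log n). Counting and indexing for fixed k were listed as open by Buzzega et al. (PODS 2025).

## 1. Introduction

A common subsequence of k strings is *maximal* if it is not a proper subsequence of another common subsequence. There can be exponentially many MCSs. An *index* is an acyclic automaton, possibly with ε-edges, that accepts exactly the MCSs, each along exactly one path. Its *size* is its number of states plus edges. Given an index, counting the MCSs is path counting, and finding a shortest MCS is a shortest-path computation.

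### Previous results

For two strings of length at most n over σ letters:

- A shortest MCS can be found in cubic time by the method of Fraser, Irving and Middendorf [6]; see [7].
- Conte, Grossi, Punzi and Uno [5] build a deterministic index of size O(n³σ) in O(n³σ log n) time. It supports enumeration, with compressed output, in constant amortized time.
- Hirota and Sakai [7] build an index of size O(n³) in O(n³) time, which gives output-linear delay. They also obtain O(n) delay after O(n²) preprocessing, without an index.
- The practical index McDag [3] has no worst-case guarantee.

For k strings, Buzzega, Conte, Kobayashi, Kurita and Punzi [4] prove that counting and indexing are hard when k is unbounded, and enumerate with delay O(kn^{2k+1}). Their Table 1 lists counting and indexing for constant k as open.

### New results

We use the word RAM. Constants may depend on k, and Õ hides polylogarithmic factors.

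**Theorem 1.** The MCSs of two strings of lengths m and n are accepted by a deterministic automaton with O(mn) states. An index of size O(mn) can be built in O(mn) time, over any alphabet. Consequently:

- a shortest MCS can be found in O(mn) time;
- the MCSs can be counted with O(mn) additions;
- after O(mn) preprocessing, the MCSs can be enumerated with output-linear delay, or incrementally with worst-case constant delay.

**Theorem 2.** Fix k ≥ 2, and consider k strings of length at most n.

(a) Their MCSs can be counted with O(n^{2k−2}) additions and subtractions of O(n)-bit integers and Õ(n^{2k−2}) word operations.

(b) They have an index of size O(n^{2k−2} log n), and an ε-free index with O(n^{2k−2}) states.

(c) The first of these indexes can be built deterministically in Õ(n^{2k−1}) time. It can also be built in Õ(n^{2k−2}) time by a randomized algorithm that is correct with high probability.

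**Theorem 3.** For every fixed k ≥ 2 there are k strings of length at most n, over 4k−5 letters, such that every nondeterministic automaton accepting exactly their MCSs has Ω(n^{2k−2}) states.

So the index of Theorem 1 is optimal in size and construction time. For k ≥ 3 the number of states is optimal, and the size is optimal up to one logarithm. We do not claim matching lower bounds for counting or for finding a shortest MCS.

A polynomial bound for fixed k, namely O(n^{2k−1}), already follows by extending the graph of [7] to k strings (Section 4.3). The substance of Theorems 2 and 3 is the exact exponent.

### Method

Manea, Ringleb, Siemer and Winkler [9] study minimal absent subsequences of one string. They observe that an automaton on pairs of positions has few reachable states, and that its out-neighbourhoods are nested. They store these neighbourhoods as suffixes of shared lists, in a *skeleton*.

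We carry this plan over to MCSs. The new ingredient is Lemma 5, which restricts how the MCSs of different prefixes can overlap. For two strings it gives both a quadratic number of states and the ordering needed for a skeleton. For more strings it gives a forbidden permutation pattern.

## 2. Two basic lemmas

Let the strings be S₁,…,S_k, and let **n** be the vector of their lengths. In Sections 2–4 we assume that each ends with a letter \$ that occurs nowhere else. Appending this letter to the strings simply appends it to every MCS. Position 0 of every string carries a dummy letter that is never used in subsequences.

Write P ⊑ R if P is a subsequence of R, and P ⊏ R if also P ≠ R. For vectors, ≤ and < mean that the inequality holds in *every* coordinate, and h±1 changes every coordinate.

A *c-match* is a vector of positions that all carry the letter c. The vector 0 counts as a match. The box (u,h] is {z : u < z ≤ h}.

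In each coordinate, next_c(u) is the first occurrence of c strictly after u, or ∞ if there is none. Similarly, last_c(h) is the last occurrence at or before h. When the latter exists,

next_c(u) ≤ h ⇔ u ≤ last_c(h) − 1.  (1)

Define π(ε) = 0 and π(Pc) = next_c(π(P)). Thus π(P) gives the shortest prefixes containing P. For 0 ≤ h ≤ **n**, let M(h) be the set of MCSs of the prefixes S_r[1..h_r]. So P ∈ M(h) if and only if π(P) ≤ h and no R ⊐ P has π(R) ≤ h. In particular,

P ∈ M(h) and π(P) ≤ h′ ≤ h imply P ∈ M(h′).  (2)

The first lemma is a form of Sakai's maximality criterion [10].

**Lemma 4.** Let u = π(Qc) ≤ h. Then Qc ∈ M(h) if and only if Q ∈ M(last_c(h) − 1) and (u,h] is match-free. Also, ε ∈ M(h) if and only if (0,h] is match-free.

*Proof.* A common subsequence is non-maximal exactly when one letter can be inserted into it. An insertion at the end corresponds to a match in the box. Any other insertion gives Rc with R ⊐ Q. By (1), π(Rc) ≤ h if and only if π(R) ≤ last_c(h) − 1. ∎

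We often single out one string, call it X, and call the others Y₁,…,Y_d, where d = k−1. We then write vectors as (i,h) or (u_X,u_Y), and π(P) = (x(P), y(P)).

**Lemma 5 (no cycles).** Fix i. There is no nonempty cyclic sequence of triples (P_t, R_t, h_t) such that, for every t,

P_t ∈ M(i,h_t),  P_t ⊑ R_t ⊑ X[1..i],  y(P_{t+1}) < y(R_t) ≤ h_{t+1}.

*Proof.* We use induction on i. For i = 0 all the words are empty, so the strict inequality fails.

Let i > 0 and c = X[i]. Call a subsequence of X[1..i] *late* if it is not a subsequence of X[1..i−1]. A late word ends in c. If no R_t is late, the same triples form a cycle for i−1, by (2).

Suppose some R_t is late. Every coordinate of y(R_t) is then a position of c, so

y(P_{t+1}c) ≤ y(R_t) ≤ h_{t+1}.

Since P_{t+1} is maximal, P_{t+1}c is not a subsequence of X[1..i]. Hence P_{t+1} is late, and so is R_{t+1}. Going around the cycle, all the words are late.

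Write P_t = P′_t c and R_t = R′_t c, and put h′_t = last_c(h_t) − 1. Then P′_t ⊑ R′_t ⊑ X[1..i−1], and Lemma 4 gives P′_t ∈ M(i−1,h′_t). By (1), y(R′_t) ≤ h′_{t+1}. Since next_c is nondecreasing in each coordinate, y(P_{t+1}) < y(R_t) implies y(P′_{t+1}) < y(R′_t). This is a cycle for i−1. ∎

## 3. Two strings

Let X and Y have lengths m ≤ n. Put

I_i(P) = {j : P ∈ M(i,j)}.

By (2), this set is empty or an interval starting at y(P).

**Lemma 6.** For fixed i, the intervals I_i(P) are laminar: any two are nested or disjoint.

*Proof.* Otherwise there are P and P′ with I_i(P) = [j,b−1], with j < y(P′) ≤ b−1, and with b ∈ I_i(P′). Since P stops being maximal at b, some R satisfies P ⊏ R ⊑ X[1..i] and y(R) = b. The triples (P,R,b−1) and (P′,P′,b) contradict Lemma 5. ∎

### 3.1 The automaton

We use the states of Conte et al. [5] and derive the properties we need. Call P *live* if π(P) is finite and P ∈ M(π(P)). By Lemma 4 and (2), prefixes of live words are live. The MCSs are the live words with π(P) = (m,n).

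For a live P with π(P) = u = (i,j), define its *swings*

a(P) = min{x(R) : R ⊐ P, y(R) = j},  b(P) = min{y(R) : R ⊐ P, x(R) = i},

where min ∅ = ∞. Then a(P) > i and b(P) > j. The *state* of P is (i, j, a(P), b(P)).

For u ≤ h ≤ (m,n) we have

P ∈ M(h) ⇔ h < (a(P), b(P)) and (u,h] is match-free.  (3)

Indeed, if R ⊐ P and π(R) ≤ h, then π(R) either shares a coordinate with u or is a match in (u,h]. Conversely, a failure of either condition supplies such an R.

The *staircase* of u consists of the minimal matches w > u. List them as w_t = (x_t,y_t), for 1 ≤ t ≤ s(u), with x_t increasing and y_t decreasing. Let c_t be the letter of w_t, and put y₀ = x_{s(u)+1} = ∞.

Two matches that share a coordinate have the same letter. So the staircase consists exactly of the finite points w = next_c(u) for which (u,w−1] is match-free.

**Lemma 7.** Let P have state (i,j,a,b). Then Pc is live if and only if c = c_t for some t with x_t ≤ a and y_t ≤ b. Its state is then

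(x_t, y_t, next_c(α), next_c(β)), where α = min(a, x_{t+1}) and β = min(b, y_{t−1}).

Moreover, α is the least x ≥ x_t with P ∉ M(x, y_t−1), and β is the least y ≥ y_t with P ∉ M(x_t−1, y). Each is ∞ if no such position exists.

*Proof.* By Lemma 4, Pc is live if and only if w = next_c(u) is finite and P ∈ M(w−1). The first and last assertions now follow from (3).

For y ≥ y_t, Lemma 4 shows that Pc ∈ M(x_t,y) if and only if last_c(y) − 1 < β. This is equivalent to y < next_c(β). Hence b(Pc) = next_c(β), and the other swing is symmetric. ∎

The states of live words therefore form a deterministic automaton for the MCSs. It starts at (0,0,∞,∞) and accepts at (m,n,∞,∞).

The next property was used in [5] for prefixes of MCSs. We prove it for all live words.

**Lemma 8.** There are no live P and P′ with π(P) = π(P′), a(P) < a(P′) and b(P) < b(P′).

*Proof.* Take a counterexample with π(P) = (i,j) and i minimal. Write P = Qc and P′ = Q′c, and put u = π(Q) and u′ = π(Q′). Both Q and Q′ lie in M(i−1,j−1). Let α, β and α′, β′ be their values from Lemma 7. Then α < α′ and β < β′.

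The intervals I_{i−1}(Q) and I_{i−1}(Q′) both contain j−1, and only the second contains β. By Lemma 6, u′₂ ≤ u₂. Symmetrically, u′₁ ≤ u₁.

Put h = (α,j−1). Then Q′ ∈ M(h) and Q ∉ M(h). By (3), α < a(Q′) and (u′,h] is match-free. Hence (u,h] is match-free too. Since j−1 < b(Q), applying (3) to Q gives

a(Q) ≤ α < a(Q′).

Symmetrically, b(Q) ≤ β < b(Q′).

By minimality, u ≠ u′. By symmetry, assume u′₂ < u₂. The word R attaining a(Q) has π(R) = (a(Q),u₂). This is a match in (u′,h], a contradiction. ∎

**Lemma 9.** There are at most 4mn states. Also Σ s(u) = O(mn), where the sum is over all matches u.

*Proof.* Fix i ≥ 1. For a live P with state (i,j,a,b), the interval I_i(P) ⊆ [1,n] determines (j,b). A laminar family of nonempty subsets of [1,n] has at most 2n−1 members. So at most 2mn triples (i,j,b) occur, including that of the start state. Symmetrically, at most 2mn triples (i,j,a) occur.

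By Lemma 8, the states at a fixed (i,j) can be ordered with a nondecreasing and b nonincreasing. Each state in this order introduces a new value of a or of b. This gives at most 4mn states.

Now let w lie on the staircase of an e-match u. In at least one string, e does not occur strictly between u and w. Suppose this string is X. Then (w₁,u₂) determines both points: it gives the letters c = X[w₁] and e = Y[u₂], and then u₁ = last_e(w₁−1) and w₂ = next_c(u₂). The other case is symmetric, so there are O(mn) pairs (u,w). ∎

### 3.2 The skeleton

A state can have up to σ transitions, so we do not store them separately.

A *skeleton* [9] is an ordered collection of lists, with a start pointer and a sink. Each entry has one pointer, to the sink or to an entry of a later list. A path follows a pointer by choosing the entry pointed to, or any later entry of the same list. It then follows the pointer of the chosen entry.

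We allow an entry to carry a letter, which is read when the entry is chosen. A skeleton is then an automaton of linear size: each entry has an edge along its pointer and an ε-edge to the next entry of its list.

Fix u. By Lemma 7, the transitions of a state (u,a,b) are indexed by an interval [p,q] of the staircase. Here p is the first t with y_t ≤ b, and q is the last t with x_t ≤ a.

For p < t < q we have x_{t+1} ≤ a and y_{t−1} ≤ b. So the target of transition t is a state z_t that depends only on u and t. Call [p+1,q−1] the *interior* of the state.

Order the states at u with a nondecreasing and b nonincreasing. Both endpoints of their nonempty interiors are then nondecreasing. We split these intervals by the folklore prefix/suffix method for sliding windows.

Take the first remaining interior [l,μ]. Its *group* consists of all remaining interiors with left endpoint at most μ. All of them contain μ. Let r be their largest right endpoint. Create two shared lists,

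(l, l+1, …, μ) and (r, r−1, …, μ+1).

Every interior in the group is the disjoint union of a suffix of the first list and a possibly empty suffix of the second. Remove the group and repeat.

The next group has l′ > μ and μ′ ≥ r. So the first lists are pairwise disjoint, and so are the second lists. Together they have at most 2s(u) entries.

Give each non-accepting state its own list with at most four entries:

- entries for transitions p and q, carrying their letters and pointing to the heads of their targets' lists;
- up to two entries without letters, pointing to the suffixes that make up its interior.

A shared entry t carries c_t and points to the head of the list of z_t. The accepting state is the sink. Order the lists by u₁, with the states' own lists before the shared lists for the same value.

Every transition is represented exactly once. By Lemma 9, this is an index of size O(mn).

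### 3.3 Construction in O(mn) time

Rename each letter by its first position in X, and give all letters absent from X one further name. Tabulate next for both strings. This takes O(mn) time.

Process the rows i = 0,…,m in order. Whenever we create an entry with a letter, we file a request for its target state in the target's row, which is a later row. Initially only the start state is requested. Row i is processed in three steps.

1. Radix-sort its requests by j, then by increasing a, then by decreasing b. Merge duplicates. This takes O(n) time plus constant time per request.
2. For each position y of Y, let f(y) be the first occurrence of Y[y] in X after i. With a stack, compute for every y the next position with a strictly smaller f-value. This takes O(n) time. The staircase of (i,j) consists of the points (f(y),y) at the finite strict prefix minima of f(j+1),…,f(n). It can therefore be listed in O(1+s(i,j)) time.
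3. For each requested (i,j), scan its staircase and its sorted states together to find all intervals [p,q]. Create the lists, computing their targets by Lemma 7.

By Lemma 9 the total time is O(mn). Finally, in reverse order, delete the entries whose pointers cannot lead to the sink, and advance each pointer to the first surviving entry of its suffix.

Shortest paths and path counting give the first two consequences in Theorem 1. For the third we use the following result of [9, Section 3], which builds on [1]. After linear preprocessing, the paths of a skeleton can be enumerated with delay linear in their length. They can also be enumerated *incrementally* with constant delay. In that case each output is a constant-size edit of the previous path, in which a stretch that only follows pointers is named by its endpoints.

A path spelling Z has at most 2|Z| entries. This proves Theorem 1. ∎

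## 4. Any fixed number of strings

### 4.1 Few critical points

We use a theorem of Klazar and Marcus [8, Theorem 3.1].

> Fix a finite set Π ⊂ ℤ^d in which no two points agree in any coordinate. If a subset of [0,n]^d contains no copy of Π with the same relative order in every coordinate, then it has O(n^{d−1}) points.

Single out a string X and a position i. Partition each range [0,|Y_s|] into intervals, and call the products of these intervals *cells*. For a cell U, and for h that is at least every point of U, put

M(i,U,h) = {P ∈ M(i,h) : y(P) ∈ U}.

By (2), this set can only shrink as h grows.

Call (U,h) *critical* if M(i,U,h) is nonempty and the following holds for every s with h_s < |Y_s|. There are P ∈ M(i,U,h) and R such that

P ⊑ R ⊑ X[1..i],  y(R) ≤ h+1,  y_s(R) = h_s+1.  (4)

**Lemma 10.** For fixed X, i and partitions, there are O(n^{2d−1}) = O(n^{2k−3}) critical pairs. The constant does not depend on the partitions.

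*Proof.* There are O(n^{2d−1}) pairs with h_s = |Y_s| for some s. Discard them.

Next consider critical pairs with M(i,U,h+1) = ∅. For each U there is at most one such h on each line of direction (1,…,1). This again gives O(n^{2d−1}) pairs. Discard them too.

Fix h. It suffices to show that O(n^{d−1}) cells U remain. Regard cells as points, by numbering the intervals in each coordinate.

Define a pattern on 2d points, arranged cyclically as T₁,W₁,T₂,W₂,…,T_d,W_d. In coordinate s, the points strictly decrease along the cycle, starting at W_s and ending at T_s. Thus:

- T_{s+1} < W_s in every coordinate;
- W_s is smaller than T_s in every coordinate except s.

Suppose the remaining cells contain this pattern. To T_s assign a triple (P,R,h) satisfying (4) for coordinate s. To W_s assign a triple (P′,P′,h+1) with P′ ∈ M(i,W_s,h+1).

Consider the step from T_s to W_s. For r ≠ s we have y_r(P′) < y_r(P) ≤ y_r(R). Also y_s(P′) ≤ h_s < y_s(R). Hence y(P′) < y(R) ≤ h+1.

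For the step from W_s to T_{s+1}, let P″ be the first word of the triple of T_{s+1}. Then y(P″) < y(P′) ≤ h.

These triples contradict Lemma 5. So the pattern is avoided, and the Klazar–Marcus theorem applies. ∎

### 4.2 Counting

For a match u and u ≤ h ≤ **n**, put

g_u(h) = |{P ∈ M(h) : π(P) = u}|.

The number of MCSs is g_**n**(**n**).

Write [·] for an indicator. Every function g on this domain has a unique expansion

g(h) = Σ_b λ_b [h ≤ b], where λ_b = Σ_A (−1)^{|A|} g(b+1_A).  (5)

Here b ranges over the domain, A ranges over sets of coordinates, 1_A is the indicator vector of A, and g is zero beyond **n**. A *term* is a summand with λ_b ≠ 0. We will compute the terms of every g_u.

Let c be the letter of u. A *slice* of g_u is obtained by choosing a string X and fixing h_X = i, where u_X ≤ i < next_c(u_X). A slice has an expansion like (5) in d variables. There are O(n^k) slices, because X, i and u_Y determine u.

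**Lemma 11.** All slices together have O(n^{2k−2}) terms.

*Proof.* Suppose the slice given by X, i and u has a term at b. The slice is the sum of the functions χ_P(h) = [P ∈ M(i,h)] over all P with π(P) = u. So some χ_P has a nonzero coefficient at b. Since χ_P is nonincreasing, χ_P(b) = 1.

For every s there must be a set A, with s ∉ A, such that

χ_P(b+1_A) = 1 and χ_P(b+1_{A∪{s}}) = 0.

Otherwise the alternating sum in (5) would cancel. If b_s < |Y_s|, this gives a word R with P ⊏ R ⊑ X[1..i], y(R) ≤ b+1 and y_s(R) = b_s+1.

Hence ({u_Y},b) is critical for the partition into singletons. Sum the bound of Lemma 10 over X and i. ∎

*Proof of Theorem 2(a).* Put G₀ = 1. For a c-match u ≠ 0 and h ≥ u, put

G_u(h) = Σ g_{u′}(last_c(h) − 1),

summed over the matches u′ with next_c(u′) = u. By Lemma 4,

g_u(h) = G_u(h) · [(u,h] is match-free].

Process the matches in lexicographic order. When u is reached, its predecessors will have supplied a list of terms whose sum is G_u.

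The product of two indicators [h ≤ b] is again such an indicator. In the steps below we cap thresholds at **n** and drop terms that vanish on the domain. After computing each function, we sort its terms, combine equal thresholds and delete zero coefficients. This leaves its unique expansion.

*Step 1: compute the slices.* Choose X. For u_X ≤ i < next_c(u_X), the function G_u(i,·) does not depend on i. The slice at i = u_X equals G_u(u_X,·). Each later slice is the preceding one multiplied by

1 − Π_s (1 − [h_s ≤ w_s−1]), where w = next_{X[i]}(u_Y).

This factor says that X[i] creates no match in the box. Each old term produces O(1) new terms.

*Step 2: assemble g_u.* If g_u(h) ≠ 0, then h_r < next_c(u_r) for some r. Splitting by the first such r gives

g_u(h) = Σ_r Σ_i (slice at h_r = i) · [h_r = i] · Π_{s<r} [h_s ≥ next_c(u_s)].

Each indicator is a difference of two threshold indicators. So each slice term produces O(1) terms.

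*Step 3: pass the terms on.* Let λ[h ≤ b] be a term of g_u, and let e be a letter with w = next_e(u) finite. Its contribution to G_w is

λ[last_e(h) − 1 ≤ b] = λ[h ≤ next_e(b+1) − 1].

This vanishes for all h ≥ w unless w ≤ b+1.

Since g_u is nonnegative and nonincreasing, λ ≠ 0 implies g_u(b) > 0. So (u,b] is match-free. If w ≤ b+1, we must therefore have w_r = b_r+1 for some r. Only the at most k letters S_r[b_r+1] need to be tried.

By Lemma 11, the three steps generate O(n^{2k−2}) terms in total. All coefficients have O(n) bits, since g_u ≤ 2^n. ∎

### 4.3 The index

**The uncompressed graph.** We start from the graph of Hirota and Sakai [7], written for k strings.

A *vertex* is a pair (u,v) of matches with the same letter, with u ≤ v and equality in at least one coordinate. Call those coordinates *tight*.

A *gap* is a pair of matches u′ < v with (u′,v−1] match-free. If their letters are e and c respectively, the gap gives an edge labelled c,

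(u′, last_e(v−1)) → (next_c(u′), v).

Both ends have a tight coordinate, because the box is match-free.

Put L(0,0) = {ε}. For any other vertex, with letter c, put

L(u,v) = {Qc : Q ∈ M(v−1), π(Qc) = u}.

By Lemma 4, the tail of the edge of a gap (u′,v) has language

{Q ∈ M(v−1) : π(Q) = u′}.  (6)

Also, Q ∈ M(v−1) implies that (π(Q),v) is a gap. So L(u,v) is the disjoint union of the sets L(tail)c over its incoming edges. By induction, the paths from (0,0) to (u,v) spell each word of L(u,v) exactly once. The set of MCSs is L(**n**,**n**), so this graph is an index.

Call a gap *special* if its tail has a tight coordinate r and its head has a tight coordinate s ≠ r. There are O(n^{2k−2}) special gaps. Indeed, given r and s, the other 2k−2 coordinates determine the two letters, and hence u′_r = last_e(v_r−1) and v_s = next_c(u′_s).

There are O(n^{2k−2}) vertices with two or more tight coordinates, and all their incoming edges are special. It remains to compress the other vertices.

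**Subdividing the incoming edges.** Let (u,v) have letter c and be tight only in X. Put i = v_X−1 and h = v_Y−1, so that c = X[i+1].

Partition each range [0,|Y_s|] by cutting just before every occurrence of c. The vectors y with next_c(y) = u_Y form one cell U₀. We claim that

L(u,v) = M(i,U₀,h) · c.

The inclusion from left to right is immediate. Conversely, let Q ∈ M(i,U₀,h). Then y(Qc) = u_Y ≤ h, so maximality of Q forces x(Qc) = i+1. Hence π(Qc) = u.

Refine the partitions by repeatedly halving all intervals of length greater than one. After O(log n) levels they consist of singletons. These partitions depend only on X and i.

Replace the incoming edges of (u,v) by a tree. It has one node for each cell U ⊆ U₀ at each level, and that node represents M(i,U,h). The edges are as follows.

- The root has an edge labelled c to (u,v).
- Each internal node receives ε-edges from its at most 2^d children.
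- A leaf {y} receives ε-edges from the tails of the gaps (u′,v) with u′_Y = y.

By (6), every tree node's language is the disjoint union of the languages entering it.

A leaf receives at most one non-special gap. The head of such a gap is tight only in X, so its tail is too. Thus u′_X = last_e(i), where the letter e is determined by y.

**Sharing.** Delete all nodes with empty language. For each tree node, increase h₁ as far as possible without changing M(i,U,h). Then do the same for h₂, and so on. Call the result h*.

The pair (U,h*) is critical. To see this, suppose coordinate s stops at a vector h′ with h′_s < |Y_s|. Some P in the set ceases to be maximal when h′_s increases by one. The word R witnessing this satisfies (4) at h*, because h′ ≤ h* and h′_s = h*_s.

Give the tree node the *key* (X, i, level, U, h*). Give a vertex with one tight coordinate a marked copy of its root's key. Every other vertex is its own key.

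Nodes with equal keys have equal languages. Keep one representative of each key, with its incoming edges, and redirect the tails of these edges to their representatives.

A key determines the vector u of its vertex. Along every edge, either u strictly increases, or u stays fixed and we move up one level or from a root to its vertex. So the new graph is acyclic. Every disjoint-union identity is preserved, so it is an index.

By Lemma 10, there are O(n^{2k−2}) keys per level. Each representative has O(1) incoming edges apart from special gaps, and each special gap is used at most once. The size is therefore O(n^{2k−2} log n).

Only O(n^{2k−2}) representatives are vertices, and every labelled edge ends at a vertex. Eliminating the tree nodes gives the ε-free index. This proves Theorem 2(b).

**Construction.** Compute all terms (u,b,λ) of the functions g_u as in Section 4.2. The number |M(i,U,h)| is the sum of λ over the terms with

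u_Y ∈ U, u_X ≤ i and b ≥ (i,h).

This is an orthogonal range sum in dimension 2k, and so is each value g_u(h). In fixed dimension, a range tree [2] on N weighted points is built with Õ(N) operations and answers such a query with polylogarithmically many operations.

The sets M(i,U,h) are nested as h grows, so along such a move they are equal exactly when their sizes are equal. We can therefore compute h* by binary search.

List the O(n^{2k−2}) candidates for special gaps, and keep those with g_{u′}(v−1) > 0. By (6), these are the special gaps whose tails have nonempty language. Sort them by head and, for a head tight only in X, by u′_Y.

Now search backwards from (**n**,**n**), expanding a node only if its language is nonempty and its key is new. The one non-special candidate at a leaf is tested by evaluating g_{u′}(v−1).

In total this takes Õ(n^{2k−2}) word operations, additions, subtractions and equality tests. The integers have O(n) bits, which gives the deterministic bound.

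For the randomized bound, compute all coefficients and counts modulo a random prime of C log n bits. A nonzero O(n)-bit integer has O(n) prime factors, and the exact algorithm makes polynomially many equality tests. For a large enough constant C, all tests keep their outcomes with high probability. This proves Theorem 2(c). ∎

## 5. The lower bound

We prove Theorem 3 by the standard fooling-set method. Let D = 2k−2, N ≥ 1 and ℓ = (D+1)N. The letters are c₁,…,c_D and #, together with e_r and f_r for 3 ≤ r ≤ k.

For 1 ≤ t ≤ D, obtain w_t from c₁c₁c₂c₂⋯c_Dc_D# by deleting one c_t. For t = 2 only, also reverse the part before #.

A *block of type t* is B_t = c_t c_t #. For a concatenation Z of blocks, let cost_t(Z) be its number of blocks plus its number of blocks of type t.

In the greedy embedding into a power of w_t, a block of type t uses two periods and any other block uses one. Thus

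Z ⊑ w_t^q ⇔ cost_t(Z) ≤ q.  (7)

Let E = e₃⋯e_k and F = f₃⋯f_k. Let E_r and F_r be these words with e_r and f_r removed. Define

S₁ = E w₁^ℓ F,

S₂ = E w₂^ℓ F,

S_r = E_r (w_{2r−3})^{ℓ−1} f_r e_r (w_{2r−2})^{ℓ−1} F_r for 3 ≤ r ≤ k.

Their lengths are O(N).

**Claim A.** Every concatenation Z with exactly N blocks of each type is an MCS.

All its costs equal ℓ, so it embeds in S₁ and S₂. It also embeds in each S_r with r ≥ 3: put the last block in the second power and the rest in the first.

In each of S₁ and S₂, the leftmost and rightmost embeddings of Z coincide, so the embedding is unique. An inserted letter must therefore be available at the same place of Z in both strings. No # is unused. Consider a block of type t.

- Before its first c_t, the available letters c_j have j < t in S₁ and j > t in S₂.
- Between its two copies of c_t, nothing is available in at least one of the two strings.
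- Between its second c_t and its #, the available letters c_j have j > t in S₁ and j < t in S₂.

So the only possible one-letter extensions are e_rZ and Zf_r. By (7), neither embeds in S_r. This proves the claim.

**Claim B.** If a concatenation Z of blocks is an MCS, then cost_t(Z) ≤ ℓ for t ≤ 2 and cost_t(Z) ≥ ℓ for t ≥ 3.

The first part follows from (7). If cost_{2r−2}(Z) < ℓ for some r ≥ 3, then e_rZ embeds in S_r. It also embeds in every other string, because there e_r precedes all block letters. This contradicts maximality. If cost_{2r−3}(Z) < ℓ, use Zf_r in the same way. This proves the claim.

For p ∈ {0,…,N}^D, put

P_p = B₁^{p₁} ⋯ B_D^{p_D} and Q_p = B₁^{N−p₁} ⋯ B_D^{N−p_D}.

By Claim A, each P_pQ_p is an MCS. In an automaton for the MCSs, fix an accepting path for this word, and let z_p be its state after reading P_p.

Suppose z_p = z_{p′}. Then both P_pQ_{p′} and P_{p′}Q_p are accepted. Their t-costs are ℓ+δ_t and ℓ−δ_t, where

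δ_t = (p_t − p′_t) + Σ_s (p_s − p′_s).

Claim B forces δ_t = 0 for every t. Summing over t gives Σ_s (p_s − p′_s) = 0, and hence p = p′.

The automaton therefore has at least (N+1)^{2k−2} states. Taking N = Θ(n) proves Theorem 3. ∎

## References

1. D. Adamson, P. Gawrychowski, F. Manea. Enumerating m-length walks in directed graphs with constant delay. LATIN 2024.
2. J. L. Bentley. Multidimensional divide-and-conquer. *Communications of the ACM* 23 (1980).
3. G. Buzzega, A. Conte, R. Grossi, G. Punzi. McDag: Indexing maximal common subsequences in practice. WABI 2024.
4. G. Buzzega, A. Conte, Y. Kobayashi, K. Kurita, G. Punzi. The complexity of maximal common subsequence enumeration. PODS 2025. arXiv:2504.04757.
5. A. Conte, R. Grossi, G. Punzi, T. Uno. A compact DAG for storing and searching maximal common subsequences. ISAAC 2023. arXiv:2307.13695.
6. C. B. Fraser, R. W. Irving, M. Middendorf. Maximal common subsequences and minimal common supersequences. *Information and Computation* 124 (1996), 145–153.
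7. M. Hirota, Y. Sakai. Efficient algorithms for enumerating maximal common subsequences of two strings. arXiv:2307.10552. Journal version in *Theoretical Computer Science*, 2025.
8. M. Klazar, A. Marcus. Extensions of the linear bound in the Füredi–Hajnal conjecture. arXiv:math/0507164.
9. F. Manea, T. Ringleb, S. Siemer, M. Winkler. Efficiently finding all minimal and shortest absent subsequences in a string. arXiv, April 2025.
10. Y. Sakai. Maximal common subsequence algorithms. CPM 2018.
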